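\documentclass{article}
\usepackage{amsmath,amssymb}

\def\mj{{\mathbf{1}}}
\def\str{\rightarrow}
\def\la{\langle}
\def\ra{\rangle}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cP{{\mathcal P}}
\def\cW{{\mathcal W}}
\def\prop#1#2{\vspace{2ex}\noindent{\sc #1.} {\it #2}\par\vspace{2ex}}
\def\dkz{\noindent{\sc Proof. }}
\def\qed{\hfill$\dashv$\par\vspace{2ex}}

\begin{document}

\title{Brackets and Ordinals in Frobenius Monads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the coherence theorem of
Do\v sen and Petri\'c, which describes the free Frobenius monad by
planar diagrams, and by nonintersecting partitions labelled with
ordinals in $\varepsilon_0$. By adjunction, only arrows whose
source is the unit object need be considered. These are named by
words made of brackets and ordinals, on which the generators act
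by one rule of insertion and four rules of deletion.
\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of the main result of
\cite{DP13} (Section~6). In that paper Do\v sen and Petri\'c take
up a problem posed by Kock (\cite{K03}, Section 3.6.26), and
describe in two ways the category \emph{Frob} of the Frobenius
monad freely generated by one object. It is isomorphic to the
category \emph{Frz}, whose arrows are \emph{friezes}, i.e.\
systems of disjoint arcs and circles in a rectangle. It is also
isomorphic to the category \emph{Frobse}, whose arrows are certain
partitions with an ordinal in $\varepsilon_0$ attached to each
class. The classes stand for the regions between the arcs, and the
ordinals record how the circles in these regions are nested.

The original proof passes from \emph{Frob} to the free
self-adjunction, and from there to a monoid ${\mathcal L}_\omega$,
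in which sources and targets are forgotten. A cancellation lemma
is needed to recover them. The description of
${\mathcal L}_\omega$ by friezes is imported from \cite{DP03}
(Sections 4 and 6--8). It rests on a second presentation of this
monoid, with sixteen equation schemes, which are read as
reductions and shown to terminate with the help of a
lexicographically ordered triple of numbers.

Another route to results of this kind is to decompose every
isotopy of diagrams into local moves, and to match the moves with
equations (see \cite{FY92}). The difficulty then lies in the
decomposition, and the isotopy classes remain to be classified.
The topological description of \emph{Frob}, without ordinals, is
found in \cite{L05} (Theorem~11), and friezes are described by
matchings and forests in \cite{KL21}. For Temperley--Lieb
algebras, where circles are merely counted, East \cite{E21} has
simplified the normal-form argument by presenting two submonoids
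separately and then combining the presentations.

The proof below needs no monoid, no cancellation lemma, no
termination argument and no analysis of isotopies. It starts from
the following observation. Circles are troublesome because they
cannot cross a line that runs from the source to the target. If
the source is $0$, there is no such line, and a system of circles
commutes, with respect to the tensor product, with every arrow.
Arrows with source $0$ can therefore be written as words with
brackets and ordinals, and a single induction shows that all of
them are obtained in this way (Section~3). The words in normal
form and the labelled partitions obey the same recursion
(Section~4). Both descriptions of \emph{Frob} then follow together
(Section~5). We keep the passage to self-adjunctions, but it
reduces to the remark that two presentations coincide (Section~2).

The ingredients have precedents. The translation of generators in
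Section~2 is that of \cite{DP13} (Section~5), and the coding of
circles by ordinals is that of \cite{DP03} (Sections 3--4). Moving
the source into the target is the usual bending of lines (see, for
example, \cite{Y04}, Section~4). Bracketings on which diagrams act
are familiar from the representation theory of Temperley--Lieb
algebras (see \cite{W95}). Induction on the last generator is used
in \cite{MR21} (Section~2) for \emph{connected} planar Frobenius
diagrams, where ordinals beyond $\omega$ do not arise. What we add
is the calculus of words that makes such an induction work for all
diagrams, with arbitrary nesting.

No result of \cite{DP13} or \cite{DP03} is used. We presuppose
strict monoidal categories, Cantor's normal form for ordinals, and
elementary plane topology, including the Jordan Curve Theorem. Two
classical theorems stated in Section~5 serve only to replace
arbitrary curves by polygonal ones. We do not deal with the
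quotients of \emph{Frob} considered in the last two sections
of~\cite{DP13}.

\section{Two free categories with one presentation}

Our monoidal categories are strict, their objects are the natural
numbers, and $\otimes$ on objects is addition. We write $\mj$ for
$\mj_1$. To \emph{pad} an arrow $f$ is to pass to
$\mj_i\otimes f\otimes\mj_j$, and to pad an equation is to pad
both of its sides. A \emph{layer} is a padded generator.

Recall how such a monoidal category is constructed from generators
and equations. As a category, it is generated by the layers,
subject to the padded defining equations and the padded
\emph{interchange} equations
\[
(\mj_{q+k}\otimes h)\circ(g\otimes\mj_{k+r})=
(g\otimes\mj_{k+s})\circ(\mj_{p+k}\otimes h),
\]
for all generators $g\colon p\str q$ and $h\colon r\str s$ and all
$k\geq 0$.

The monoidal category \emph{Frob} has the generators
\[
\varepsilon^\Box\colon 1\str 0,\qquad
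\varepsilon^\Diamond\colon 0\str 1,\qquad
\delta^\Box\colon 1\str 2,\qquad
\delta^\Diamond\colon 2\str 1,
\]
the four \emph{unit} equations
\[
\delta^\Diamond\circ(\mj\otimes\varepsilon^\Diamond)=\mj
=\delta^\Diamond\circ(\varepsilon^\Diamond\otimes\mj),\qquad
(\mj\otimes\varepsilon^\Box)\circ\delta^\Box=\mj
=(\varepsilon^\Box\otimes\mj)\circ\delta^\Box,
\]
and the four \emph{$\delta$-equations}
\begin{align*}
\delta^\Diamond\circ(\delta^\Diamond\otimes\mj)
 &=\delta^\Diamond\circ(\mj\otimes\delta^\Diamond), &
(\mj\otimes\delta^\Box)\circ\delta^\Box
 &=(\delta^\Box\otimes\mj)\circ\delta^\Box,\\
\delta^\Box\circ\delta^\Diamond
 &=(\delta^\Diamond\otimes\mj)\circ(\mj\otimes\delta^\Box), &
(\mj\otimes\delta^\Diamond)\circ(\delta^\Box\otimes\mj)
 &=\delta^\Box\circ\delta^\Diamond.
\end{align*}
This is the category of the free Frobenius monad of \cite{DP13}
(Section~2). The endofunctor is $Mf=\mj\otimes f$, and the layer
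$\mj_i\otimes g\otimes\mj_j$ is written there $M^ig_j$. The
interchange equations say that the generators are natural with
respect to layers, and hence with respect to all arrows.

The monoidal category $\cS$ of the free \emph{self-adjunction} has
the generators $\varphi\colon 2\str 0$ and $\gamma\colon 0\str 2$,
and the two \emph{triangular} equations
\[
(\varphi\otimes\mj)\circ(\mj\otimes\gamma)=\mj=
(\mj\otimes\varphi)\circ(\gamma\otimes\mj).
\]
These two categories are related as follows.

\prop{Proposition}{The assignment $n\mapsto 2n$,
\[
\varepsilon^\Box\mapsto\varphi,\qquad
\varepsilon^\Diamond\mapsto\gamma,\qquad
\delta^\Box\mapsto\mj\otimes\gamma\otimes\mj,\qquad
\delta^\Diamond\mapsto\mj\otimes\varphi\otimes\mj
\]
defines a monoidal isomorphism of Frob with the full subcategory
of $\cS$ whose objects are even.}

\dkz The layers of $\cS$ preserve the parity of objects. So this
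subcategory is presented by those layers and equations of $\cS$
that involve even objects. We show that this is the presentation
of \emph{Frob}, renamed.

In such a layer $\mj_i\otimes g\otimes\mj_j$ the numbers $i$ and
$j$ are both even or both odd. The layers of the first kind
correspond bijectively to the $\varepsilon$-layers of \emph{Frob},
and those of the second kind to the $\delta$-layers.

In a triangular equation padded with $\mj_i$ and $\mj_j$, the sum
$i+j$ is odd. For $(i,j)$ equal to $(1,0)$ or $(0,1)$ we obtain
the four unit equations, and for the remaining pairs their
paddings.

In an interchange equation padded with $\mj_i$ and $\mj_j$, the
sum $i+k+j$ is even. The interchange equations of \emph{Frob}
correspond exactly to the following cases: $i,k,j$ even (two
$\varepsilon$'s); $k$ and just one of $i,j$ odd (a $\delta$ and an
$\varepsilon$); $i,j$ odd and $k\geq 2$ (two $\delta$'s). What is
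left is $i,j$ odd and $k=0$. For $i=j=1$, the pairs $(g,h)$ equal
to $(\varphi,\varphi)$, $(\gamma,\gamma)$, $(\varphi,\gamma)$ and
$(\gamma,\varphi)$ give the four $\delta$-equations, in the order
displayed. Larger $i$ and $j$ give their paddings.\qed

\section{Words with brackets and ordinals}

In this section we work in $\cS$. For $x\colon 0\str k$ let
\[
\la x\ra=_{df}(\mj\otimes x\otimes\mj)\circ\gamma\colon\;0\str k+2.
\]
(In a picture, an arc is drawn over $x$.) For $s\colon 0\str 0$,
the bifunctoriality of $\otimes$ gives
\begin{equation}\label{central}
s\otimes x=x\circ s=x\otimes s,
\end{equation}
as in the Eckmann--Hilton argument.

Let $\sharp$ be the natural sum of ordinals. By Cantor's normal
form, every $\alpha\in\varepsilon_0$ is
$\omega^{\alpha_1}\sharp\ldots\sharp\,\omega^{\alpha_n}$, with
$n\geq 0$ and all $\alpha_i<\alpha$, uniquely up to the order of
the summands. We define $c_\alpha\colon 0\str 0$ recursively by
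\[
c_\alpha=_{df}(\varphi\circ\la c_{\alpha_1}\ra)\otimes\ldots\otimes
(\varphi\circ\la c_{\alpha_n}\ra),
\]
so that $c_0=\mj_0$. By (\ref{central}) the order of the factors
is immaterial, and hence
\begin{align}
c_\alpha\otimes c_\beta&=c_{\alpha\sharp\beta},\label{sum}\\
\varphi\circ\la c_\alpha\ra&=c_{\omega^\alpha}.\label{circle}
\end{align}

We need three more equations, for $x\colon 0\str k$ and
$y\colon 0\str l$:
\begin{align}
(\mj_{k+1}\otimes\varphi\otimes\mj_{l+1})\circ
 (\la x\ra\otimes\la y\ra)&=\la x\otimes y\ra,\label{mid}\\
(\varphi\otimes\mj_{k+l+2})\circ\la\la x\ra\otimes y\ra
 &=x\otimes\la y\ra,\label{left}\\
(\mj_{k+l+2}\otimes\varphi)\circ\la x\otimes\la y\ra\ra
 &=\la x\ra\otimes y.\label{right}
\end{align}
For $x=y=\mj_0$ their left-hand sides are
\begin{gather*}
(\mj\otimes\varphi\otimes\mj)\circ(\gamma\otimes\mj_2)\circ\gamma,\\
(\varphi\otimes\mj_2)\circ(\mj\otimes\gamma\otimes\mj)\circ\gamma,
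\qquad
(\mj_2\otimes\varphi)\circ(\mj\otimes\gamma\otimes\mj)\circ\gamma,
\end{gather*}
and each of these is equal to $\gamma$ by a triangular equation.
The general case follows by bifunctoriality, after composing on
the left with $\mj\otimes x\otimes y\otimes\mj$, with
$x\otimes\mj\otimes y\otimes\mj$ and with
$\mj\otimes x\otimes\mj\otimes y$, respectively.

A \emph{word} is a finite, possibly empty, sequence of brackets
$\la$ and $\ra$ and of ordinals in $\varepsilon_0$, in which the
brackets are balanced. So a word is in a unique way a
concatenation of \emph{factors}, each of which is an ordinal or is
$\la u\ra$ for a word $u$. A word $w$ with $N$ brackets has a
\emph{value} $\overline{w}\colon 0\str N$. It is obtained by
reading $\alpha$ as $c_\alpha$, concatenation as $\otimes$, the
empty word as $\mj_0$, and a matching pair of brackets as the
operation defined above.

Values can be computed locally, in the following sense. Suppose
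the word $v$ occurs in the word $w$, with $i$ brackets to its left
and $j$ to its right, and let $w'$ be obtained by replacing this
occurrence by the word $v'$. Then
\begin{equation}\label{local}
f\circ\overline{v}=\overline{v'}\quad\text{implies}\quad
(\mj_i\otimes f\otimes\mj_j)\circ\overline{w}=\overline{w'}.
\end{equation}
Indeed, $w$ is built from $v$ by concatenating and bracketing, and
at each step we apply
$(f\otimes g)\circ(x\otimes y)=(f\circ x)\otimes(g\circ y)$ or
$(\mj\otimes f\otimes\mj)\circ\la x\ra=\la f\circ x\ra$.

\emph{Normal} words are defined inductively: an ordinal is normal,
and if $u$ and $v$ are normal, then so is $\la u\ra v$. Thus a
normal word has one ordinal before each right bracket, one at the
end, and no others. Every word has the same value as a normal
word. To see this, move the factors that are ordinals to the right
end by (\ref{central}), add them up by (\ref{sum}) (the empty sum
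being $0$), and do the same inside each pair of brackets.

The following lemma is the heart of the proof.

\prop{Word Lemma}{Every arrow $0\str N$ of $\cS$ is the value of a
normal word.}

\dkz We proceed by induction on the number of layers in the arrow.
The arrow $\mj_0$ is the value of the word $0$. For the induction
step it is enough to show that, for $w$ normal,
$(\mj_i\otimes g\otimes\mj_j)\circ\overline{w}$ is the value of
some word. We use (\ref{local}).

If $g$ is $\gamma$, insert $\la\,\ra$ into $w$ at a place that has
$i$ brackets to its left.

If $g$ is $\varphi$, consider the brackets of $w$ numbered $i+1$
and $i+2$. Together with their partners, they delimit a word of
the form shown in the middle column below. Replace it as
indicated.
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}l}
\text{the two brackets}&\text{word in }w&\text{replaced by}&\\[.5ex]
\hline\\[-2ex]
\la\quad\ra & \la\alpha\ra & \omega^\alpha
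   & \text{by (\ref{circle})}\\[.5ex]
\ra\quad\la & \la u\ra\la v\ra & \la uv\ra
   & \text{by (\ref{mid})}\\[.5ex]
\la\quad\la & \la\la u\ra v\ra & u\la v\ra
   & \text{by (\ref{left})}\\[.5ex]
\ra\quad\ra & \la u\la v\ra\alpha\ra & \la u\alpha\ra v
   & \text{by (\ref{central}) and (\ref{right})}
\end{array}
\]
This covers all the cases.\qed

For example, let the arrows $\varepsilon^\Diamond$, $\delta^\Box$,
$\mj\otimes\varepsilon^\Diamond\otimes\mj$,
$\mj\otimes\varepsilon^\Box\otimes\mj$, $\delta^\Diamond$ and
$\varepsilon^\Box$ of \emph{Frob} be applied in this order. With
zeros omitted, we obtain successively
\[
\la\,\ra,\qquad\la\la\,\ra\ra,\qquad\la\la\la\,\ra\ra\ra,\qquad
\la\la 1\ra\ra,\qquad\la\omega\ra,\qquad\omega^\omega.
\]
We have not yet shown that different normal words have different
values. This will come out of the proof in Section~5.

\section{Words and split equivalences}

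Let $N$ be even, and consider a partition of $\{0,\ldots,N\}$. It
is \emph{nonintersecting} when, for all $c<d$ in one class, every
other class lies either wholly between $c$ and $d$ or wholly
outside. Such a pair $(c,d)$ \emph{separates} two other classes
when one of them lies between $c$ and $d$ and the other outside. A
nonintersecting partition is \emph{maximal} when the members of
each class have the same parity, and any two distinct classes of
the same parity are separated by a pair from a third class. In a
maximal partition $0$ and $N$ are in the same class, since they
have the same parity and neither lies between two points.

Let $\cP_N$ be the set of maximal partitions of $\{0,\ldots,N\}$
with each class labelled by an ordinal in $\varepsilon_0$. The
arrows $n\str m$ of \emph{Frobse} are the elements of
$\cP_{2n+2m}$. They are the \emph{Frobenius split equivalences} of
\cite{DP13} of that type, renumbered. Our points are the source
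points $2n+1,\ldots,1$ of that paper followed by its target points
$1,\ldots,2m+1$. The two points $1$ are identified; they are
always in one class, since nothing can separate them. We omit the
remaining points, which are paired off in order with the
label~$0$.

For $P\in\cP_a$ and $Q\in\cP_b$, put $k=a+2$ and $N=k+b$. Let
$P\ast Q$ be the labelled partition of $\{0,\ldots,N\}$ obtained
by shifting $P$ to $I=\{1,\ldots,k-1\}$, shifting $Q$ to
$J=\{k,\ldots,N\}$, and adding $0$ to the class of $k$. We define
$\pi$ on normal words by letting $\pi(\alpha)$ be the single class
$\{0\}$ labelled by $\alpha$, and
\[
\pi(\la u\ra v)=_{df}\pi(u)\ast\pi(v).
\]
Let $\cW_N$ be the set of normal words with $N$ brackets.

\prop{Partition Lemma}{The map $\pi$ is a bijection from $\cW_N$
to $\cP_N$.}

\dkz This is clear for $N=0$. By induction, it suffices to show
that $P\ast Q$ is maximal, and that for $N>0$ every $R\in\cP_N$ is
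$P\ast Q$ for unique $P$ and $Q$.

The partition $P\ast Q$ is nonintersecting and respects parity.
Two classes that were separated in $P$, or in $Q$, remain so. Let
$A$ come from $P$ and $B$ from $Q$. If both are odd in $P\ast Q$,
they are separated by $(0,k)$. If both are even, they are
separated by $(1,k-1)$, which is a pair from one class because it
consists of the end points of $P$. So $P\ast Q$ is maximal.

Given $R$, the number $k$ must be the least positive member of the
class of $0$, which yields uniqueness. This member exists, because
$N$ is in that class, and it is even. Since $R$ is
nonintersecting, $I$ is a union of classes. It remains to see that
the restrictions of $R$ to $I$ and $J$ are maximal. Two classes
inside $I$ cannot be separated by a pair outside $I$, which
settles the matter for $I$. Two classes outside $I$ cannot be
separated by a pair inside $I$, nor by $(0,k)$, and if they are
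separated by $(0,d)$ with $d>k$, then they are separated by
$(k,d)$. This settles it for $J$.\qed

We describe composition directly. Let $P\in\cP_{p+q}$ and
$Q\in\cP_{q+r}$, where in \emph{Frobse} the numbers $p$, $q$ and
$r$ are the doubles of the objects involved. The points
$0,\ldots,p$ of $P$ and $q,\ldots,q+r$ of $Q$ are called
\emph{outer}. The composite $Q\circ P$ is obtained in three steps.
\begin{enumerate}
\item[(i)] For $0\leq t\leq q$, identify the point $p+t$ of $P$
with the point $q-t$ of $Q$. Merge the classes that become
connected, taking the natural sum of their labels. Two of the
resulting classes are \emph{neighbours} when they contain
consecutive points of $P$ or of $Q$.
\item[(ii)] While there are classes without outer points, delete
such a class that has just one remaining neighbour. If its label
is $\alpha$, replace the label $\beta$ of this neighbour by
$\beta\,\sharp\,\omega^\alpha$.
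\item[(iii)] Keep only the outer points, numbered in order
$0,\ldots,p+r$.
\end{enumerate}
There is no need to check now that this is well defined and gives
a category, since that will follow from the theorem.

\section{Coherence}

A \emph{frieze} $p\str q$ is a finite system of disjoint arcs and
circles (simple closed curves) in a rectangle. It meets the
boundary exactly in the ends of the arcs, of which $p$ are inside
the top side and the remaining $q$ inside the bottom side. Two
friezes are identified when one is carried to the other by a
homeomorphism of the rectangles that maps each side to the
corresponding side. As usual, friezes are the arrows of a monoidal
category $\cD$, in which $E\circ D$ is $D$ stacked above $E$, and
$\otimes$ is juxtaposition. The arrows $n\str m$ of \emph{Frz} are
the friezes $2n\str 2m$. (The friezes of \cite{DP13} continue to
the right with infinitely many parallel lines. Once the type is
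fixed these carry no information, and we have cut them off.)

The frieze $\cup\colon 2\str 0$ and the frieze
$\cap\colon 0\str 2$ satisfy the triangular equations, because a
zigzag can be straightened. So there is a monoidal functor
$G\colon\cS\str\cD$, which is identity on objects, with
$G\varphi=\cup$ and $G\gamma=\cap$.

This functor is full. Given a polygonal frieze, move its interior
vertices slightly so that their heights are distinct, and cut it
into horizontal strips with at most one such vertex in each. Every
strip is the image of a layer or of an identity. An arbitrary
frieze is equal to a polygonal one by two classical theorems (see
\cite{M77}, Chapters 3, 5 and 10). First, a finite graph embedded
in the plane is carried to a polygonal graph by a homeomorphism of
the plane; we apply this to the frieze together with the boundary
of its rectangle. Secondly, a piecewise linear homeomorphism
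between the boundaries of two polygonal discs extends to a
piecewise linear homeomorphism of the discs; this makes the image
of the rectangle a rectangle again.

Next we read off a labelled partition $\sigma(D)$ from a frieze
$D\colon p\str q$. Walk along the boundary from the top right
corner, by way of the left side, to the bottom right corner. The
ends of the arcs cut this path into \emph{gaps}, which we number
$0,\ldots,p+q$. The \emph{regions} of $D$ are the components of
the complement of its arcs, and two gaps are in the same class of
$\sigma(D)$ when they lie in the same region. The label of this
class is the code of the system of circles in that region. Here
the \emph{code} of a system with $n\geq 0$ outermost circles is
$\omega^{\alpha_1}\sharp\ldots\sharp\,\omega^{\alpha_n}$, where
$\alpha_i$ is the code of the system inside the $i$-th of them.
All of this is preserved by the homeomorphisms that identify
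friezes. We can now prove the result of \cite{DP13}.

\prop{Coherence Theorem}{The functor $G\colon\cS\str\cD$ is an
isomorphism, and the categories Frob, Frz and Frobse are
isomorphic.}

\dkz \emph{Arrows with source $0$.} For $N$ even, consider the
maps
\[
\cW_N\xrightarrow{\;w\,\mapsto\,\overline{w}\;}\cS(0,N)
\xrightarrow{\;G\;}\cD(0,N)\xrightarrow{\;\sigma\;}
\{\text{labelled partitions}\}.
\]
Their composite is $\pi$. Indeed, $G(\varphi\circ\la s\ra)$ is a
circle drawn around $Gs$, and so, by induction on $\alpha$, the
frieze $Gc_\alpha$ is a system of circles with the code $\alpha$.
The frieze of $\la u\ra v$ consists of an arc, with
$G\overline{u}$ beneath it and $G\overline{v}$ to its right. Its
regions are those of $G\overline{u}$ and those of $G\overline{v}$,
the leftmost region of $G\overline{v}$ being extended over the arc
to the gap $0$. So its partition is
$\sigma(G\overline{u})\ast\sigma(G\overline{v})$.

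The first map is onto by the Word Lemma, and the second because
$G$ is full. By the Partition Lemma, the composite is a bijection
onto $\cP_N$. Hence the first two maps are bijections, and
$\sigma$ is a bijection onto $\cP_N$.

\vspace{1ex}

\emph{Arbitrary arrows.} In $\cS$ and in $\cD$, the map
\[
f\mapsto(\mj\otimes f)\circ(\gamma\otimes\mj_p)
\]
is a bijection from the arrows $p+1\str q$ to the arrows
$p\str q+1$. By the triangular equations, its inverse is
$g\mapsto(\varphi\otimes\mj_q)\circ(\mj\otimes g)$. These
bijections commute with $G$. In a frieze, the effect is to lead
the leftmost top end around the left side to the bottom. This
changes neither the order of the ends along our path, nor the
regions of the gaps, nor the circles in these regions; so it
preserves $\sigma$. By moving all the ends to the bottom, we find
that
\[
G\colon\cS(p,q)\str\cD(p,q)\qquad\text{and}\qquad
\sigma\colon\cD(p,q)\str\cP_{p+q}
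\]
are bijections for $p+q$ even. For $p+q$ odd, $\cS(p,q)$ and
$\cD(p,q)$ are empty. So $G$ is an isomorphism, and, by the
Proposition of Section~2, \emph{Frob} is isomorphic to \emph{Frz}.

\vspace{1ex}

\emph{Composition of partitions.} It remains to see that the steps
(i)--(iii), applied to $\sigma(D)$ and $\sigma(E)$, yield
$\sigma(E\circ D)$. In $E\circ D$, call the circles of $D$ and $E$
\emph{old}, and the circles formed out of their arcs \emph{new}.
Consider the components of the complement of the arcs and new
circles. They arise by gluing the regions of $D$ to those of $E$
along the common side. So they correspond to the classes of step
(i), and each class is labelled by the code of the old circles in
its component. Neighbours are components that lie on the two sides
of a curve.

A class has no outer points exactly when its component lies
immediately inside a new circle. It then has a single neighbour
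exactly when this circle encloses no other new circle. Declare
such a circle to be old. Its inside, with the code $\alpha$,
ceases to be a separate component, and contributes $\omega^\alpha$
to the code in the surrounding component. This is one deletion of
step (ii). A deletion is possible as long as a new circle is left,
and when none is left the components are the regions of
$E\circ D$, with their codes. Step (iii) then gives
$\sigma(E\circ D)$, whatever the order of the deletions. Since
$\sigma$ is a bijection, \emph{Frobse} is a category, and $\sigma$
is an isomorphism from \emph{Frz} to it.\qed

In \cite{DP13} composition in \emph{Frobse} is specified by
reductions involving the generating split equivalences
$a^\alpha_k$, $b^\alpha_k$ and $c^\alpha_k$. These are the images
under $\sigma G$ of
$\varphi\circ(\mj\otimes c_\alpha\otimes\mj)$, $\la c_\alpha\ra$
and $c_\alpha$, padded with $\mj_{k-1}$ on the left, and on the
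right as the type requires. All the reductions hold for the
composition above, since they are equations of $\cS$. Up to
bifunctoriality, those called there $(c2)$, $(ac\:3)$ and
$(bc\:3)$ are (\ref{sum}), the reduction $(ab\:3.3)$ is
(\ref{sum}) followed by (\ref{circle}), and $(ab\:3.1)$ and
$(ab\:3.2)$ are the triangular equations. The others are instances
of bifunctoriality alone. So the two specifications agree.

The proof also shows that an arrow with source $0$ is the value of
exactly one normal word. To decide an equation of \emph{Frob}, it
is therefore enough to translate its two sides into $\cS$, move
the source into the target, compute the normal words as in the
Word Lemma, and compare them. Finally, the cancellation lemma of
\cite{DP13}, which says that $\mj\otimes f=\mj\otimes g$ implies
$f=g$ in $\cS$, becomes a corollary. For $D\colon p\str q$, we
recover $\sigma(D)$ from $\sigma(\mj\otimes D)$ by deleting the
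point $p+1$ and identifying the points $p$ and $p+2$.

\end{document}
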